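\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}

\title{How to Make the Best Use of a Markov Chain Simulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we want a rigorous confidence interval for the stationary mean of a
bounded function of a Markov chain. We may simulate $N$ steps, restarting and
branching as we please, and we have either a few exact samples from the
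stationary law or a crude bound on the mixing time. For every finite chain and
every function we determine, up to absolute constant factors, the best accuracy
that any always-valid procedure can reach. It is the largest shift in the mean
caused by a single undetectable perturbation of the chain, and it is given by an
explicit convex program. A suitably tuned splitting scheme attains it. If the
chain is known to be reversible, a form of umbrella sampling attains it, and the
number of steps needed can be exponentially smaller than the relaxation time.
The tuning necessarily depends on the chain, but umbrella weights on a given
partition can be found adaptively, with no assumption on mixing.
\end{abstract}

\section{Background}
\label{INT}

Let $K$ be a transition matrix with stationary law $\pi$, and let $g$ be a
function with values in $[0,1]$. Markov chain Monte Carlo estimates
$\bar g=\pi(g)$ from simulated steps of $K$. On an unknown state space the steps
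alone cannot justify an error bar, since a heavy part of the space may never have
been visited. Even on a known space, estimating the relaxation time $\tau_2$ from
a path takes a number of steps at least proportional to the number of states
\cite{Hsu}. So some further input is needed.

One such input is a proved bound $T$ on the mixing time. The Bernstein
inequalities of Lezaud \cite{Lezaud} and Paulin \cite{Paulin} then apply to the
average along a path of $N$ steps. The sharper form gives an error of order
$T/N+\sigma/\sqrt N$, where $\sigma^2$ is the asymptotic variance, and Cousins,
Haddadan and Upfal \cite{CHU} achieve this up to logarithms without knowing
$\sigma$. Bandyopadhyay and Aldous \cite{BA} proposed a different input, namely
$n$ exact samples from $\pi$. Running a reversible chain from each, they obtained
an interval that is valid for every chain. If a guess for $\tau_2$ is right and
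$N$ is large enough, its length is of order $1/n+\sqrt{\tau_2/N}$ times a
logarithm. (The logarithm can now be removed by the empirical Bernstein
inequality \cite{MP}.) They argued heuristically that little improvement is
possible. As in the self-testing algorithms of Randall and Sinclair \cite{RS}, a
wrong guess costs efficiency and never correctness.

These results concern path averages. A path average is asymptotically efficient
for someone who can only watch a path \cite{GW}. But someone who owns the
simulator can restart it, branch it and reject its moves, and several successful
methods do so. They include umbrella sampling \cite{TV}, flat histogram methods
\cite{WL} and weighted ensemble splitting \cite{HK}, each of which can be combined
with control variates \cite{HG}. The optimality results for such methods that we
know of compare members of one family. Webber, Aristoff and Simpson \cite{WAS}
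found the least asymptotic variance of a weighted ensemble scheme. Chak,
Leli\`evre, Stoltz and Vaes \cite{CLSV} optimized the umbrella potential of a
diffusion. Xi and Wang \cite{XW} optimize over reversible chains on a given graph.

This paper asks what the best of \emph{all} methods can do, for a given chain and
a given finite budget. Theorem \ref{T1} answers this when the further input is a
supply of exact samples, and Theorem \ref{T2} when it is a mixing time bound. No
logarithm is lost, and no constant depends on the chain or its size.

\section{Results}

An \emph{instance} $\cP=(S,\pi,K,g)$ consists of a finite set $S$ of integers, a
positive probability $\pi$ on $S$, a transition matrix $K$ with $\pi K=\pi$, and a
function $g:S\to[0,1]$. Irreducibility is not assumed. We consider two
\emph{classes}: all instances, and the reversible instances. Subscripts $\all$ and
$\rev$ distinguish them when necessary.

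A \emph{procedure} is a randomized algorithm that makes requests adaptively and
then reports an interval $I$. It may request an exact sample from $\pi$, or a
\emph{step}, that is, a fresh sample from $K(x,\cdot)$ at any state $x$ it has
already seen. Each state arrives with its $g$-value. The procedure is
\emph{valid} for a class if $\bP(\bar g\notin I)\le\alpha$ on every instance in
the class. Throughout,
\[ 0<\alpha\le 1/20,\qquad \ell:=\log(1/\alpha), \]
and $c,C$ denote positive absolute constants.

Write $\|\cdot\|$ for the norm of $L^2(\pi)$, and let $(X,Y)$ have law
$\phi(x,y):=\pi(x)K(x,y)$. For $F:S\times S\to\mathbb R$, let $KF(x)$ and
$\sigma_F(x)$ be the mean and standard deviation of $F(X,Y)$ given $X=x$. For real
$1\le n\le N$ put
\[ r_F:=g-\bar g+KF,\qquad
   e(F):=\frac{\|r_F\|}{\sqrt n}+\frac{\pi(\sigma_F)}{\sqrt N}. \]
Define
\begin{align}
D_\rev(g)&:=\inf\{e(F): F(x,y)=-F(y,x)\},\label{Drev}\\
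D_\all(g)&:=\inf\Big\{e(F)-\bE F(X,Y)+\frac{\pi(u)}N:\
   0\le F(x,y)+u(x)\le u(y)\Big\}.\label{Dall}
\end{align}
The constraints are imposed for all $x,y\in S$. The second infimum is over $F$ and
$u:S\to[0,\infty)$, and its constraint implies $\bE F(X,Y)\le0$. For either class
set
\[ \Lambda(n,N):=\frac1n+\max\{D(g),D(1-g)\}. \]
This is nonincreasing in $n$ and in $N$, and
\begin{equation}
\Lambda(n,N)\le t\,\Lambda(tn,tN),\qquad t\ge1. \label{scale}
\end{equation}
Finally, let $\omega(n,N)$ be the supremum of $|\bar g'-\bar g|$ over instances
$(S',\pi',K',g')$ in the class such that $S'\supseteq S$, $g'$ extends $g$, and
\[ \KL(\pi\,\|\,\pi')\le\frac1n,\qquad
   \max_{x\in S}\KL\big(K(x,\cdot)\,\|\,K'(x,\cdot)\big)\le\frac1N . \]
Here $\bar g'=\pi'(g')$, and $\KL$ is relative entropy.

\begin{theorem}
\label{T1}
Fix either class, any instance $\cP$ in it, and integers $N\ge n\ge\ell$. Consider
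the procedures that are valid for the class and never use more than $n$ exact
samples and $N$ steps.

{\rm(a)} Every such procedure satisfies, on $\cP$,
\[ \bP\big(\len(I)\ge c\,\Lambda(n/\ell,N/\ell)\big)\ge 2/3 . \]

{\rm(b)} Some such procedure satisfies, on $\cP$,
\[ \bP\big(\len(I)\le C\,\Lambda(n/\ell,N/\ell)\big)\ge 2/3 . \]

{\rm(c)} For all real $1\le n\le N$ we have
$c\,\omega(n,N)\le\Lambda(n,N)\le C\,\omega(n,N)$.
\end{theorem}

\subsection{Discussion}
\label{dis}

By (c), the only obstacle to a short interval is one nearby chain that no use of
the simulator can tell from the true one. This is an analogue of the theory of
Donoho and Liu \cite{DL} and Juditsky and Nemirovski \cite{JN} for linear
functionals of independent observations. That theory does not apply directly,
because our design is adaptive and $\pi K=\pi$ is not a convex constraint on
$(\pi,K)$.

\paragraph{Comparison with the relaxation time.}
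Let $K$ be reversible and irreducible, so that $\tau_2=(1-\lambda_2)^{-1}$ is
finite. If $\pi(r)=0$, solve $f-Kf=r$ and put $\nabla f(x,y):=f(y)-f(x)$. Then
\begin{equation}
K\nabla f=-r,\qquad
\pi(\sigma_{\nabla f})^2\le\bE\,\nabla f(X,Y)^2=2\pi(fr)\le2\tau_2\|r\|^2 .
\label{poisson}
\end{equation}
Taking $r=g-\bar g$ gives $\Lambda_\rev\le 1/n+\sqrt{\tau_2/(2N)}$, the rate
proposed in \cite{BA}. For a symmetric two-state chain with $\tau_2\ge1$, and $g$
the indicator of one state, (\ref{Drev}) equals
$\frac12\min\{n^{-1/2},\sqrt{(2\tau_2-1)/N}\}$. So that rate is right in the worst
case.

For a particular chain it can be far from right. Let $K$ be reversible, and
suppose $S$ carries a connected graph of diameter $\Delta$ such that $K(x,y)\ge p$
whenever $x$ and $y$ are adjacent. The measures $(g-\bar g)_+\pi$ and
$(g-\bar g)_-\pi$ have equal mass, at most $1/4$. Move the first to the second
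along shortest paths, and let $J(x,y)$ be the net flow from $x$ to $y$. Put
$F=-J/\phi$ on the edges and $F=0$ elsewhere. Then $F$ is antisymmetric, $r_F=0$,
and
\begin{equation}
\pi(\sigma_F)\le\pi\Big(\sqrt{K(F^2)}\Big)
\le p^{-1/2}\sum_{x,y}|J(x,y)|\le\frac{\Delta}{2\sqrt p}. \label{transport}
\end{equation}
Hence
\[ \Lambda_\rev(n,N)\le\frac1n+\frac{\Delta}{2\sqrt{pN}} . \]
This is the canonical paths argument (see \cite[Chapter 13]{LP}), except that
congestion does not enter. For heat-bath dynamics on $d$ Ising spins with bounded
local fields, $\Delta=d$ and $p$ has order $1/d$. So $O(d^3n^2)$ steps suffice for
length $O(1/n)$ at \emph{every} fixed temperature, although $\tau_2$ may be
exponential in $d$.

\paragraph{The value of reversibility.}
This saving is impossible for procedures that must be valid for all chains. Let
$g=1_A$, where $\pi(A)=1/2$ and $\bP(X\in A,Y\notin A)=q$. Define $K'$ by jumping,
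with probability $\kappa=1/(2N)$, to the law $\nu=(1+n^{-1/2}(g-\frac12))\pi$, and
otherwise following $K$. Then $\pi'=\sum_{t\ge0}\kappa(1-\kappa)^t\nu K^t$. Its
density is within $1/(2\sqrt n)$ of $1$, so both entropy constraints hold (see
(\ref{log}) below). The stationary covariance of $g$ at lag $t$ is at least
$\frac14-tq$. Therefore
\[ \omega_\all(n,N)\ge\frac1{8\sqrt n}\qquad\text{whenever } N\le\frac1{16q}. \]
In the low-temperature Curie--Weiss model with $d$ odd, and $A$ the event of
positive magnetization, $q$ is exponentially small in $d$
\cite[Chapter 15]{LP}.

\paragraph{Tuning.}
The procedure in (b) is tuned to $\cP$. Its tuning plays the part of the guessed
relaxation time in \cite{BA}: the procedure remains valid on all other instances,
so it has to verify whatever it was told. Good tuning may be hard to compute, and
no one procedure achieves (b) for all instances at once.

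To see the latter, let $S$ have two halves of size $s$, let $\pi$ be uniform, let
$g$ indicate one half, and let $K_0$ jump uniformly within the current half. Choose
one state in each half and replace their two loops by an edge between them. By
(\ref{transport}) each of the $s^2$ resulting chains has
$\Lambda_\rev(n,sn^2)\le3/n$, while $K_0$ has $\Lambda_\rev\ge1/(2\sqrt n)$. Take
any valid procedure using $sn^2$ steps. By averaging over the two states, there is
a choice for which its output is within total variation $n^2/s$ of its output on
$K_0$. If $s\ge10n^2$ then, by (a), its length on that chain is at least
$c/\sqrt n$ with probability above $1/2$.

Two further limitations should be stated. The lower bounds treat the simulator as a
black box, and do not cover algorithms that evaluate $\pi$ or $K$. Our constants
are also too large for practical use.

\subsection{Outline of construction and proof}

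Every admissible $F$ has $\bE F(X,Y)\le0$ under every chain in the class, so it
can serve as a control variate. The difficulty is that $F$ may be enormous on rare
states, while a rigorous interval needs bounded observations. We therefore turn
each exact sample into one \emph{bounded} observation, whose mean is at most the
stationary mean on every instance and whose bias and variance are small on $\cP$.
For reversible chains this is a time average along an umbrella process. For
general chains it is a product of likelihood ratios along a branching and
resampled path. An empirical Bernstein bound then gives the lower endpoint of $I$,
and the same construction for $1-g$ gives the upper endpoint.

For the lower bound we dualize (\ref{Drev}) and (\ref{Dall}). The dual variable is
a perturbation of the flow $\phi$. After truncating it and restoring the balance
of flow, we obtain the indistinguishable chain.

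\subsection{A version without exact samples}

Now suppose that the procedure is given only an arbitrary starting state and an
integer $T\ge1$. Write
\[ \bar d(t):=\max_{x,y}\|K^t(x,\cdot)-K^t(y,\cdot)\|_{\rm TV}. \]
Call the procedure \emph{$T$-valid} if $\bP(\bar g\notin I)\le\alpha$ from every
starting state of every instance in the class with $\bar d(T)\le1/2$. Let $f$
solve $f-Kf=g-\bar g$, and put
\[ \sigma^*_\all:=\pi(\sigma_{\nabla f}),\qquad
   \sigma^*_\rev:=\inf\{\pi(\sigma_F): F\text{ antisymmetric},\ r_F=0\}. \]

\begin{theorem}
\label{T2}
Fix either class, an instance $\cP$ in it with $\bar d(T)\le1/4$, a starting state,
and an integer $N\ge\ell T$. For $T$-valid procedures using at most $N$ steps and
no exact samples, statements {\rm(a)} and {\rm(b)} of Theorem \ref{T1} hold with
$\Lambda(n/\ell,N/\ell)$ replaced by
\[ \frac{T\ell}{N}+\sigma^*\sqrt{\frac{\ell}{N}} . \]
\end{theorem}

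The asymptotic standard deviation of a path average is
$\sigma=\|\sigma_{\nabla f}\|$, so $\sigma^*_\rev\le\sigma^*_\all\le\sigma$. The
quantity $(\sigma^*_\all)^2$ is the one shown in \cite{WAS} to be optimal among
weighted ensemble schemes, in the limit of long time and many particles. By
Theorem \ref{T2}, no valid method of any kind improves on it by more than a
constant factor, and it is attained at a finite budget with additive term
$T\ell/N$. Knowing that the chain is reversible replaces it by $\sigma^*_\rev$,
which obeys (\ref{transport}).

\subsection{An adaptive version}
\label{adaptive}

For a reversible instance, weights $\theta:S\to[0,\infty)$ and a function $G$ with
$\pi(G)=0$, put
\begin{align*}
\cE_\theta(h)&:=\tfrac12\bE\big[\min\{\theta(X),\theta(Y)\}\,\nabla h(X,Y)^2\big],\\
V(\theta;G)&:=\sup_h\big\{2\pi(Gh)-\|h\|^2-\cE_\theta(h)\big\}.
\end{align*}
We shall see that $2V(\theta;g-\bar g)$ bounds the variance of one umbrella run
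with weights $\theta$. In applications the weights are functions of a
\emph{collective variable}, a known map $\xi$ from states to $\{1,\dots,k\}$. One
can compete with the best such weights without knowing them.

\begin{theorem}
\label{T3}
Take $\xi$ as above, integers $N\ge n\ge1$ and $a\ge0$, and a target $\eps>0$.
There is a procedure, depending only on these and $\alpha$, that is valid for
reversible instances and uses $n$ exact samples and at most $40k(a+1)N$ steps. It
satisfies
\[ \bP\Big(\len(I)\le C\Big(\eps+\frac{\ell+k(a+1)}{n}\Big)\Big)\ge\frac23 \]
on every reversible instance for which some function $\theta$ of $\xi$ has
\[ 1\le\theta\le2^a,\qquad \pi(\theta)\le 2N/n,\qquad
   V(\theta;g-\bar g)\le n\eps^2/\ell . \]
\end{theorem}

For antisymmetric $F$, let $w=\sqrt{K(F^2)}$ and $\theta=1+(N/n)w/\pi(w)$. Then
(\ref{Vbound}) below gives $V(\theta;g-\bar g)/n\le\|r_F\|^2/n+\pi(w)^2/N$. For a
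lazy chain $w^2\le2\sigma_F^2$, so this is at most $2e(F)^2$. Thus Theorem
\ref{T3} matches Theorem \ref{T1}, apart from the overheads in $k(a+1)$, whenever
the chain is lazy and a nearly optimal $F$ has $w$ depending only on $\xi$.

For the Curie--Weiss example, let $\xi$ be the magnetization and average the $F$ of
(\ref{transport}) over permutations of the spins. We may take $N=d^3n^2$ and
$a=O(d+\log n)$. This gives length $O(d(d+\log n)/n)$ in polynomially many steps,
with no weights supplied.

\section{Proof of Theorem \ref{T1}}

\subsection{Construction of the confidence interval}
\label{constr}

A \emph{run} is a randomized rule that starts from one state, requests steps, and
returns a number $Z$. The construction rests on two propositions, proved below.

\begin{proposition}
\label{P1}
Fix a class, an instance $\cP$ in it, and real $1\le n_0\le N_0$. Put
\[ m:=N_0/n_0,\qquad \eps:=2\Lambda(n_0,N_0),\qquad B:=\eps n_0\ge2 . \]
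There is a run, with values in a fixed interval of length $4B$, that has the
following properties when started from the stationary law.

{\rm(i)} On every instance $\cP'$ in the class it halts almost surely, and
$\bE Z\le\bar g'$.

{\rm(ii)} On $\cP$ it uses at most $6m$ steps on average, and
\[ \bE Z\ge\bar g-500\eps,\qquad \Var\,Z\le160B\eps . \]
\end{proposition}

\begin{proposition}
\label{P2}
Let $Z_1,\dots,Z_n$ take values in an interval of length $b$, and let $\bar Z$ be
their average. Assume one of the following.

{\rm(i)} $\bE(Z_i\mid Z_1,\dots,Z_{i-1})=\mu$ for all $i$.

{\rm(ii)} The $Z_i$ have mean $\mu$ and come from conditionally independent copies
of one run, started at the successive states of a stationary Markov chain whose
transition operator has $L^2$ norm at most $1/4$ on functions of mean zero.

\noindent
Then for $0<\lambda\le1/(16b)$ and $0<\delta<1$, with probability at least
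$1-\delta$,
\begin{equation}
|\bar Z-\mu|\le\rho:=\frac2n\Big(8\lambda\sum_i(Z_i-\bar Z)^2
   +\frac{\log(2/\delta)}\lambda\Big). \label{rho}
\end{equation}
\end{proposition}

Put $n'=\lfloor n/240\rfloor$. If $n'=0$ then $\Lambda(n/\ell,N/\ell)\ge1/100$ and
we report $[0,1]$. Otherwise $n'\ge n/480$. Draw $n'$ exact samples, and from each
perform the run of Proposition \ref{P1} with $(n_0,N_0)=(n/\ell,N/\ell)$. Compute
$\bar Z$ and $\rho$ from these $n'$ values, with $\lambda=1/(64B)$ and
$\delta=\alpha/4$. From the same samples do likewise for the function $1-g$, which
has the same $\Lambda$, to get $\bar Z^-$ and $\rho^-$. Report
\[ I:=[\bar Z-\rho,\ 1-\bar Z^-+\rho^-], \]
unless the runs would need more than $N$ steps, in which case stop and report
$[0,1]$.

For the analysis, imagine all runs completed. On any instance in the class, both
inequalities (\ref{rho}) hold with probability at least $1-\alpha/2$. When they
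do, $I$ contains the stationary mean by Proposition \ref{P1}(i). So the procedure
is valid.

On $\cP$ the mean number of steps is at most $12mn'\le N/20$, so the budget is
exceeded with probability at most $1/20$. Since $\log(8/\alpha)\le2\ell$,
\[ \bE\rho\le16\lambda\,\Var\,Z+\frac{4\ell}{\lambda n'}\le C\eps, \]
and the same holds for $\rho^-$. So $\rho+\rho^-\le20C\eps$ with probability at
least $9/10$. If the budget is respected and both inequalities (\ref{rho}) hold,
then $\len(I)\le1000\eps+2\rho+2\rho^-$. This proves (b), in fact with probability
at least $4/5$.

\subsection{The lower bound}
\label{lower}

We use Le Cam's two-point method in the following form. Suppose a procedure has
error probability at most $\alpha$ on both $\cP$ and $\cP'$, and the laws of its
complete record satisfy $\KL(\bP\,\|\,\bP')\le\ell/20$. Then
\begin{equation}
\bP\big(\len(I)\ge|\bar g-\bar g'|\big)\ge2/3. \label{twopoint}
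\end{equation}
Indeed $\bP'(\bar g'\notin I)\le\alpha$, so data processing gives
$\ell\,\bP(\bar g'\notin I)-\log2\le\ell/20$. Hence under $\bP$ the interval misses
one of $\bar g,\bar g'$ with probability at most $1/10+\log2/\log20<1/3$.

By the chain rule, whatever requests are made,
\begin{equation}
\KL(\bP\,\|\,\bP')\le n\,\KL(\pi\,\|\,\pi')
 +N\max_{x\in S}\KL\big(K(x,\cdot)\,\|\,K'(x,\cdot)\big). \label{chain}
\end{equation}
So every valid procedure has
\begin{equation}
\bP\big(\len(I)\ge\omega(40n/\ell,40N/\ell)\big)\ge2/3 . \label{LB}
\end{equation}
To bound $\omega$ from below we shall prove

\begin{proposition}
\label{P3}
For real $1\le n\le N$ there is an instance $(S,\pi',K',g)$ in the class with
\[ \KL(\pi\,\|\,\pi')\le\frac2n,\qquad
   \max_x\KL\big(K(x,\cdot)\,\|\,K'(x,\cdot)\big)\le\frac2N \]
and $|\bar g-\bar g'|\ge\frac16\big(D(g)-\frac2n\big)$.
\end{proposition}

Apply this at $(2n,2N)$, to $g$ and to $1-g$. Doubling both arguments at most
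halves $D$, so
\[ \omega(n,N)\ge\tfrac1{12}\max\{D(g),D(1-g)\}-\tfrac1{6n}. \]
Next, following \cite{BA}, add an isolated state of mass $1/(2n)$. Give it
whichever of the $g$-values $0$ and $1$ is farther from $\bar g$. This shows
$\omega(n,N)\ge1/(4n)$. Together the two bounds give $\Lambda\le24\,\omega$. Now
(a) follows from (\ref{LB}) and (\ref{scale}).

It remains to show $\omega\le C\Lambda$. Take $\alpha=1/20$,
$n_1=\lfloor n\ell/40\rfloor$ and $N_1=\lfloor N\ell/40\rfloor$. If $n_1<3$ then
$\Lambda(n,N)\ge1/41$ and there is nothing to prove. Otherwise apply (\ref{LB}) to
the procedure of (b) with budget $(n_1,N_1)$. Two events of probability at least
$2/3$ intersect, so
\[ \omega(n,N)\le\omega(40n_1/\ell,40N_1/\ell)
   \le C\Lambda(n_1/\ell,N_1/\ell)\le80C\Lambda(n,N). \]
This proves (c). \done

\subsection{Proof of Proposition \ref{P1}: reversible chains}
\label{umbrella}

Given weights $\theta\ge0$, define the continuous-time \emph{umbrella process}
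$(X^\theta_t)$ as follows. At $x$, request steps at rate $\theta(x)$, and move to a
returned state $y$ with probability $\min\{1,\theta(y)/\theta(x)\}$. This is the
Metropolis chain for the tilted law proportional to $\theta\pi$, run on a clock
that undoes the tilt. (Fotakis, Kalavasis and Tzamos \cite{FKT} use the same
thinning of an unknown reversible chain to speed up exact sampling.)

The jump rates are $K(x,y)\min\{\theta(x),\theta(y)\}$. So on every reversible
instance the process is $\pi$-reversible, with Dirichlet form $\cE_\theta$. Started
from $\pi$, it uses $\pi(\theta)$ steps per unit time on average.

Let $-L$ be its generator, so that $V(\theta;G)=\pi(G\,(1+L)^{-1}G)$. In
stationarity, the average over $[0,1]$ of a normalized eigenfunction with
eigenvalue $s>0$ has variance $2(s-1+e^{-s})/s^2$. This is at most $2/(1+s)$
because $(1+s)e^{-s}\le1$, and the same bound holds at $s=0$. Hence
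\begin{equation}
\Var\int_0^1G(X^\theta_t)\,dt\le2V(\theta;G). \label{varV}
\end{equation}
If $F$ is antisymmetric and $\theta>0$, then for every $h$
\begin{align*}
-2\pi(h\,KF)=\bE[F\,\nabla h]
&\le\cE_\theta(h)+\tfrac12\bE\frac{F^2}{\min\{\theta(X),\theta(Y)\}}\\
&\le\cE_\theta(h)+\pi\big(K(F^2)/\theta\big).
\end{align*}
Since also $2\pi(rh)-\|h\|^2\le\|r\|^2$, we get, whenever $\pi(r)=0$,
\begin{equation}
V(\theta;r-KF)\le\|r\|^2+\pi\big(K(F^2)/\theta\big). \label{Vbound}
\end{equation}

We now define the run. Choose an antisymmetric $F$ with $e(F)\le\eps$ at
$(n_0,N_0)$. Write $r=r_F$ and $w=\sigma_F+|r|$. As $n_0\le N_0$,
\begin{equation}
\|r\|^2\le B\eps,\qquad \pi(w)^2/m\le B\eps . \label{sizes}
\end{equation}
Let $F_1$ be $F$ clipped to $[-1,1]$, and let $F_2=F-F_1$. Both are antisymmetric.
Clipping is a contraction, so $\sigma_{F_1}\le\sigma_F$. Since $|KF|\le1+|r|$,
\[ |F_2(x,y)|\le|F(x,y)-KF(x)|+|r(x)|, \]
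and therefore $K(F_2^2)\le w^2$. Put $\gamma=KF_1$ and
$\theta=\max\{1,\lceil mw/\pi(w)\rceil\}$, with $\theta=1$ if $\pi(w)=0$. These
functions are computed from $\cP$ and then held fixed. Outside $S$, extend $F_1$
and $\gamma$ by $0$, and $\theta$ by $1$.

From the starting state $x$, simulate the umbrella process for unit time.
Independently request $\theta(x)$ steps $Y_j$ from $x$. Return
\[ Z:=\int_0^1(g+\gamma)(X^\theta_t)\,dt
   +\Big(\frac1{\theta(x)}\sum_jF_1(x,Y_j)-\gamma(x)\Big), \]
using the $g$-values supplied by the simulator. Then $Z\in[-3,4]$, and $7\le4B$. On
any reversible instance the two terms in $\gamma$ cancel in expectation, and $F_1$
has mean zero. So $\bE Z=\bar g'$, which gives (i).

On $\cP$ the mean number of steps is $2\pi(\theta)\le4m$. The second term of $Z$
has conditional mean zero given the umbrella path. Also
$g+\gamma-\bar g=r-KF_2$. So (\ref{varV}), (\ref{Vbound}) and (\ref{sizes}) give
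\[ \Var\,Z\le2\|r\|^2+3\pi(w^2/\theta)\le2\|r\|^2+3\pi(w)^2/m\le5B\eps . \]
This gives (ii). \done

\subsection{Proof of Proposition \ref{P1}: general chains}

Without reversibility the umbrella process need not preserve $\pi$. Instead we
imitate zero-variance importance sampling \cite{AGR}. We cannot sample from a tilted
kernel, so we request several steps and resample one of them.

Choose $(F,u)$ in (\ref{Dall}) with value at most $\eps$ at $(n_0,N_0)$, and write
$r=r_F$. Since $\pi(r)=\bE F(X,Y)$,
\begin{equation}
-\pi(r)\le\eps,\quad \|r\|^2\le B\eps,\quad
\pi(\sigma_F)^2/m\le B\eps,\quad \pi(u)\le Bm . \label{sizes2}
\end{equation}
Put $U(x,y)=F(x,y)+u(x)$, so that $0\le U(x,y)\le u(y)$. Extend $u$ and $U$ by $0$
outside $S$. Define
\[ h:=B+u,\qquad p:=B/h,\qquad
   \theta:=\max\Big\{1,\Big\lceil\frac{mB\sigma_F}{\pi(\sigma_F)\,h}\Big\rceil\Big\}, \]
with $\theta=1$ outside $S$ or if $\pi(\sigma_F)=0$. By (\ref{sizes2}),
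\begin{equation}
\pi(\theta h)\le3mB,\qquad \pi\big(\sigma_F^2/(\theta h)\big)\le\eps . \label{alloc}
\end{equation}
Let $G(x)$ be the $g$-value supplied at $x$ plus the constant $B-\bar g$, where
$\bar g$ is the mean for $\cP$. On every instance $G\ge B-1\ge B/2$.

The run starts at $X_0$ with $R_0=B$. Round $t=0,1,\dots$ goes as follows.
\begin{enumerate}
\item Request $\theta(X_t)$ steps $Y_j$ from $X_t$. Let $\hat U_t$ be the average
of the values $U(X_t,Y_j)$, and put
\[ R_{t+1}=R_t\,\frac{G(X_t)+\hat U_t}{h(X_t)} . \]
\item If $R_{t+1}\notin[B/2,2B]$, the run \emph{fails}: stop with $Z_0=0$.
\item Otherwise, with probability $G(X_t)/(G(X_t)+\hat U_t)$, stop with
$Z_0=R_{t+1}$.
\item If the run has not stopped, let $X_{t+1}=Y_j$, where $j$ is chosen with
probability proportional to $U(X_t,Y_j)$.
\end{enumerate}
Return $Z=Z_0-B+\bar g$. This lies in a fixed interval of length $2B$.

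\paragraph{Property (i).}
In this paragraph $\pi$ and $K$ belong to an arbitrary instance. Let $\cF_t$ be the
information available at the start of round $t$. Put $W_t=R_t/h(X_t)$ if round $t$
takes place, and $W_t=0$ otherwise. Then $W_0=p(X_0)$, and in every round that
takes place
\begin{equation}
p(X_t)/2\le W_t\le2p(X_t). \label{W}
\end{equation}
Given $\cF_t$ and the $Y_j$, the run continues with index $j$ with probability at
most $U(X_t,Y_j)/[\theta(X_t)(G(X_t)+\hat U_t)]$. In that case
$W_{t+1}=W_t(G(X_t)+\hat U_t)/h(Y_j)$. Since $U(x,y)/h(y)\le1-p(y)$, it follows
that
\[ \bE\big(W_{t+1}1_{\{X_{t+1}=y\}}\mid\cF_t\big)\le W_t\tilde K(X_t,y),
   \qquad \tilde K(x,y):=K(x,y)(1-p(y)). \]
Write $\Gamma=\sum_{j\ge0}\tilde K^j$. For $v\ge0$, iteration gives
\begin{equation}
\bE\Big(\sum_{t\ge s}W_t\,v(X_t)\Bigm|\cF_s\Big)\le W_s\,\Gamma v(X_s). \label{green}
\end{equation}
Stationarity says that $\pi=p\pi+\pi\tilde K$ as measures. Iterating this,
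\begin{equation}
\pi(p\,\Gamma v)\le\pi(v),\qquad v\ge0. \label{kac}
\end{equation}
Define a measure $\nu$ by $\nu(v)=\bE\sum_tW_t\,v(X_t)$. Then (\ref{green}) and
(\ref{kac}) give $\nu\le\pi$.

By (\ref{W}) the mean number of steps is at most
$\nu(2\theta/p)\le2\pi(\theta h)/B$. This is finite, so the run halts. By rule 3,
round $t$ contributes at most $\bE[W_tG(X_t)]$ to $\bE Z_0$. Thus
\begin{equation}
\bE Z_0\le\nu(G)\le\pi(G), \label{sub}
\end{equation}
which is (i).

\paragraph{Cost and variance on $\cP$.}
By (\ref{alloc}) the mean number of steps is at most $6m$. Let $R$ be the last
value $R_{t+1}$ computed. On $\cP$ we have $G+KU-h=r$, so
\[ R-B=\sum_tW_t\,r(X_t)+M,\qquad M:=\sum_tW_t\big(\hat U_t-KU(X_t)\big). \]
The terms of $M$ are martingale differences. By (\ref{W}) and (\ref{alloc}),
\[ \bE M^2=\bE\sum_tW_t^2\,\frac{\sigma_F^2}{\theta}(X_t)
   \le2B\,\pi\big(\sigma_F^2/(\theta h)\big)\le2B\eps, \]
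and $\bE M=0$. For the other sum, Cauchy--Schwarz gives
\[ \Big(\sum_tW_t\,r(X_t)\Big)^2\le\sum_{s,t}W_sW_t\,r(X_t)^2 . \]
By (\ref{W}), (\ref{green}) and (\ref{kac}), the terms with $s\le t$ have total
expectation at most $2\nu(p\,\Gamma r^2)\le2\|r\|^2$.

For the terms with $s>t$, note that a round $s$ that does not fail has
$G(X_s)+\hat U_s\le4h(X_s)$. So, given $\cF_s$, round $s$ is the last with
probability at least $G(X_s)/(4h(X_s))\ge W_s/16$. Only one round is the last, so
$\bE(\sum_{s>t}W_s\mid\cF_t)\le16$. These terms therefore have total expectation at
most $16\|r\|^2$. Altogether
\begin{equation}
\bE(R-B)^2\le36\|r\|^2+4B\eps\le40B\eps . \label{R}
\end{equation}
On failure $|R-B|>B/2$, so in all cases $|Z_0-B|\le2|R-B|$. Hence
$\Var\,Z\le160B\eps$.

\paragraph{Bias on $\cP$.}
Put $\beta=\bar g-\bE Z=B-\bE Z_0$. Here $\pi(G)=B$, so (\ref{sub}) gives
$\beta\ge(\pi-\nu)(G)$. Thus the nonnegative measure $\pi-\nu$ has mass at most
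$2\beta/B$. By Cauchy--Schwarz and (\ref{sizes2}),
\[ B-\bE R=-\pi(r)+(\pi-\nu)(r)\le\eps+\|r\|\sqrt{2\beta/B}\le2\eps+\beta/2 . \]
On failure $R\le3|R-B|\le6(R-B)^2/B$. So $\bE(R-Z_0)\le240\eps$ by (\ref{R}).
Adding the two bounds gives $\beta\le484\eps$. \done

\subsection{Proof of Proposition \ref{P2}}

Case (i) is a standard empirical Bernstein bound, proved by the product method
(see \cite{WSR}). Case (ii) adds a spectral perturbation argument of the kind used
in \cite{Lezaud}.

Fix a sign, and put $t_i=\pm\lambda(Z_i-\mu)$ and $Q_i=1+t_i-4t_i^2$. As
$|t_i|\le1/16$, we have $|Q_i-1|\le2|t_i|$ and
\[ \log Q_i\ge(Q_i-1)-(Q_i-1)^2\ge t_i-8t_i^2 . \]
We claim that $\bE\prod_iQ_i\le1$. In case (i) this follows by successive
conditioning.

In case (ii), let $P$ and $\pi$ be the transition operator and the stationary law.
Let $q(x)$ be the mean of $Q_1$ when the run starts at $x$, and put
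$\eta=\|q-1\|$. Then $0\le q\le2$ and $\eta^2\le4\bE t_1^2=1-\pi(q)$. Define
$f_0=1$ and $f_{j+1}=P(qf_j)$, so that $\bE\prod_iQ_i=\pi(f_n)$. With
$a_j=\pi(f_j)\ge0$ and $b_j=\|f_j-a_j\|$,
\[ a_{j+1}\le(1-\eta^2)a_j+\eta b_j,\qquad
   b_{j+1}\le\tfrac14\|qf_j-a_j\|\le\tfrac14(\eta a_j+2b_j). \]
So $a_j+2\eta b_j$ is nonincreasing. It starts at $1$, which proves the claim.

Apply Markov's inequality for each sign. With probability at least $1-\delta$,
\[ n|\bar Z-\mu|\le8\lambda\sum_i(Z_i-\mu)^2+\frac{\log(2/\delta)}\lambda . \]
Now $\sum_i(Z_i-\mu)^2\le\sum_i(Z_i-\bar Z)^2+nb|\bar Z-\mu|$ and
$8\lambda b\le1/2$. Rearranging gives (\ref{rho}). \done

\subsection{Proof of Proposition \ref{P3}}

The second derivative of $\log$ is at least $-4$ on $[1/2,\infty)$. So for a random
variable $W\ge1/2$ and a constant $\eta\ge0$,
\begin{equation}
\log(\bE W+\eta)-\bE\log W\le2\,\Var\,W+2\eta . \label{log}
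\end{equation}

\paragraph{The dual variable.}
Let $\Psi$ be the compact convex set of functions $\psi$ on the support of $\phi$
such that $\|K\psi\|\le n^{-1/2}$ and $\sigma_\psi(x)\le N^{-1/2}$ for all $x$.
Every $\psi\in\Psi$ has $\bE\psi^2\le2/n$. Write $G=g(X)-\bar g$. Splitting $\psi$
into its conditional mean given $X$ and the remainder shows that
\[ e(F)=\max_{\psi\in\Psi}\ -\bE[\psi\,(G+F)] . \]
Substitute this in (\ref{Drev}) or (\ref{Dall}). The objective is then affine in
$\psi$ and affine in $(F,u)$. By the minimax theorem \cite{Sion}, there is one
$\psi\in\Psi$ for which the infimum still equals $D(g)$. The admissible $F$, or
pairs $(F,u)$, form a cone. So the linear part of the objective is nonnegative on
that cone, and
\begin{equation}
D(g)=-\bE[\psi G]. \label{value}
\end{equation}
In the reversible class, nonnegativity says that $\bE[\psi F]=0$ for every
antisymmetric $F$. That is, $\psi$ is symmetric.

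In the general class it says that $\bE[(1+\psi)F]\le\pi(u)/N$ for all admissible
$(F,u)$. Fix $z\in S$, take $u=1_{\{z\}}$, and let $F(x,y)+u(x)$ be the indicator
that $y=z$, $\phi(x,y)>0$ and $\psi(x,y)>-1$. We obtain
\begin{equation}
\sum_x\phi(x,z)\big(1+\psi(x,z)\big)_+
\le\sum_y\phi(z,y)\big(1+\psi(z,y)\big)_++\frac{\pi(z)}N . \label{inout}
\end{equation}

\paragraph{The new chain.}
Put $\hat\psi=\max\{\psi,-1\}$ and $W=1+\hat\psi/2\ge1/2$. Since
$|\hat\psi|\le|\psi|$ and $0\le\hat\psi-\psi\le\psi^2/4$,
\begin{equation}
\Var(W\mid X)\le\frac1{4N},\qquad \Var\,W\le\frac1{2n},\qquad
\bE|\hat\psi-\psi|\le\frac1{2n}. \label{Wfacts}
\end{equation}
Let $b(z)$ be the inflow minus the outflow of the flow $\phi W$ at $z$. Then
$\sum_zb(z)=0$. In the reversible class $b=0$. In the general class
$b\le\pi/(2N)$, by (\ref{inout}) and because $\phi$ is balanced. Define
\[ \phi'(x,y):=\frac1s\Big(\phi(x,y)W(x,y)
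   +\frac{b_+(x)\,b_-(y)}{\sum_zb_+(z)}\Big),\qquad
   s:=\bE W+\sum_zb_+(z), \]
omitting the second term if $b=0$. Note that $s\le\bE W+1/(2N)<3$.

The probability $\phi'$ has equal, positive marginals, and it is symmetric in the
reversible class. So $\phi'(x,y)=\pi'(x)K'(x,y)$ defines an instance in the class.
It satisfies
\[ \frac{K'(x,y)}{K(x,y)}\ge\frac{W(x,y)}{KW(x)+1/(2N)},\qquad
   \frac{\pi'(x)}{\pi(x)}\ge\frac{KW(x)}{\bE W+1/(2N)} . \]
Both entropy bounds now follow from (\ref{log}) and (\ref{Wfacts}). Finally, by
(\ref{value}) and (\ref{Wfacts}),
\[ s(\bar g-\bar g')=-\tfrac12\bE[\hat\psi G]-\sum_xb_+(x)\big(g(x)-\bar g\big)
   \ge\frac{D(g)}2-\frac1{4n}-\frac1{2N}. \]
Since $s<3$ and $n\le N$, the proposition follows. \done

\section{Proof of Theorem \ref{T2}}

Since $\bar d$ is nonincreasing and submultiplicative, $\sum_{t\ge0}\bar d(t)\le2T$.
We take $f=\sum_{t\ge0}K^t(g-\bar g)$. Then $\max f-\min f\le2T$ and $|f|\le2T$.

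\paragraph{Upper bound.}
Put $n=\lfloor N/(20T)\rfloor$. If $n<\ell$ then $T\ell/N\ge1/30$ and we report
$[0,1]$. Otherwise use the procedure of Section \ref{constr} with budget
$(n,\lfloor N/2\rfloor)$, replacing the exact samples as follows. Run the chain for
$\lceil\log_2(2/\alpha)\rceil T\le3\ell T$ steps, and from then on record its state
every $6T$ steps. This uses at most $9nT\le N/2$ steps.

On any instance with $\bar d(T)\le1/2$, the recorded sequence is within total
variation $\alpha/2$ of a stationary one. The operator $v\mapsto K^{6T}v-\pi(v)$
has norm at most $2^{-5}$ on $L^\infty$ and at most $2$ on $L^1(\pi)$. By
interpolation its $L^2$ norm is at most $1/4$. So in the stationary case
Proposition \ref{P2}(ii) applies, and the other estimates of Section \ref{constr}
use only the marginal law of each run. The procedure therefore has error
probability at most $\alpha/2+\alpha/2$. On $\cP$ its length is at most
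$C\Lambda(n/\ell,\lfloor N/2\rfloor/\ell)$ with probability at least
$4/5-\alpha/2$.

To bound this, restrict (\ref{Drev}) to $F$ with $r_F=0$. In (\ref{Dall}) take
$F=\nabla f$ and $u=f-\min f$, and use $-f$ in place of $f$ for $1-g$. In each class
we get $C(T\ell/N+\sigma^*\sqrt{\ell/N})$.

\paragraph{Lower bound.}
Put $M=200N/\ell$, so that $M\ge200T$. Call an instance in the class \emph{close}
if it extends $(S,g)$, has $\bar d(T)\le1/2$, and has
$\KL(K(x,\cdot)\,\|\,K'(x,\cdot))\le2/M$ for all $x\in S$. By (\ref{chain}) with
$n=0$, the inequality (\ref{twopoint}) holds for every close instance. So it is
enough to find close instances that shift the mean by at least
\begin{equation}
\frac{T}{16M}\qquad\text{and}\qquad
\frac{\sigma^*}{12\sqrt M}-\frac{16T}M \label{shifts}
\end{equation}
respectively. If $S'=S$, the mixing condition follows from the entropy condition:
by Pinsker's inequality each $T$-step law moves by at most $\sqrt{T/M}<1/8$.

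For the first shift, add a state $z$ whose $g$-value is at distance at least $1/2$
from $\bar g$. From $S$, jump to $z$ with probability $1/M$ and otherwise follow
$K$. From $z$, jump to the law $\pi$ with probability $\gamma=\min\{1,4/T\}$ and
otherwise stay. The stationary law is proportional to $\gamma\pi+M^{-1}\delta_z$,
so $z$ has mass at least $T/(8M)$. Reversibility is preserved, and the entropy
condition holds. The new value of $\bar d(T)$ is at most
$\frac14+e^{-4}+2T/M<\frac12$.

For the second shift, consider first the reversible class. Since
$|\lambda_2|^T\le\bar d(T)$, we have $\tau_2\le2T$. Given an antisymmetric $F$, add
to it the gradient that (\ref{poisson}) provides for $r=r_F$. The sum has residual
zero, so
\[ \sigma^*_\rev\le\pi(\sigma_F)+2\sqrt T\,\|r_F\| . \]
Thus $D_\rev(g)\ge\sigma^*_\rev/(2\sqrt M)$ at the parameters $(M/T,M)$.
Proposition \ref{P3} at these parameters gives the required instance.

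In the general class, write $v=\sigma_{\nabla f}$ and define
\[ K'(x,y):=K(x,y)\Big(1+\frac{f(y)-Kf(x)}{v(x)\sqrt M+4T}\Big). \]
The factor in brackets is at least $1/2$, with conditional mean $1$ and conditional
variance at most $1/M$. So the entropy condition follows from (\ref{log}). Like
$K$, the matrix $K'$ is irreducible. Its stationary law $\pi'$ satisfies
\[ \bar g'-\bar g=\pi'(f-Kf)=\pi'(K'f-Kf)=\pi'(\zeta),\qquad
   \zeta:=\frac{v^2}{v\sqrt M+4T}. \]
We have $\zeta\ge v/\sqrt M-4T/M$. Also
$\|v\|^2=\pi\big((g-\bar g)(f+Kf)\big)\le4T$, so $\|\zeta\|\le2\sqrt{T/M}$.

To compare $\pi'$ with $\pi$, let $H(\mu,\nu)^2=\sum_x(\sqrt{\mu(x)}-\sqrt{\nu(x)})^2$,
which is at most $\KL(\mu\,\|\,\nu)$. A stochastic matrix multiplies every
$f$-divergence, and so $H^2$, by at most the largest total variation distance
between two of its rows \cite{Cohen}. Therefore
\[ H(\pi,\pi')\le H(\pi K^T,\pi'K^T)+H(\pi'K^T,\pi'K'^{\,T})
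   \le\tfrac12H(\pi,\pi')+\sqrt{2T/M}, \]
and $H(\pi,\pi')\le3\sqrt{T/M}$. As $\zeta\ge0$,
\[ \pi(\zeta)-\pi'(\zeta)\le2\sum_x\zeta\sqrt\pi\,\big|\sqrt\pi-\sqrt{\pi'}\big|
   \le2\|\zeta\|\,H(\pi,\pi')\le12T/M . \]
Hence $\bar g'-\bar g\ge\sigma^*_\all/\sqrt M-16T/M$. This completes
(\ref{shifts}). \done

\section{Proof of Theorem \ref{T3}}

The procedure is related to that of Wang and Landau \cite{WL}, in that it lowers
the weight of a cell that is visited too often. Give each cell $\{\xi=j\}$ a level
from the list $2^a,2^{a-1},\dots,1,0$, initially $2^a$. From each exact sample in
turn, run the umbrella process of Section \ref{umbrella} for unit time, with the
current levels as weights. Whenever $40N$ steps have been requested from a cell
since its level was last set, abandon the current run and move that cell to the
next level. No step is requested from a cell at level $0$. So, with $A=k(a+1)$, at
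most $A$ runs are abandoned and at most $40AN$ steps are used.

Let $\tilde Z_i$ be the time average of $g$ over run $i$, or $0$ if that run was
abandoned. Let $\tilde\mu$ be the average of the $\tilde Z_i$. Compute $\tilde\rho$
from them by (\ref{rho}), with $\delta=\alpha$ and
$\lambda=\min\{1/16,\ \ell/(n\eps)\}$. Report
\[ I:=\tilde\mu\pm(\tilde\rho+2A/n). \]

For the analysis, complete each abandoned run with its original weights, and let
$Z_i\in[0,1]$ be the time average over the complete run $i$. The weights of run $i$
are fixed before its exact sample is drawn. So on every reversible instance $Z_i$
has conditional mean $\bar g$ given the past, and Proposition \ref{P2}(i) applies.
The two sequences differ in at most $A$ places. Hence $|\bar Z-\tilde\mu|\le A/n$
and
\[ \sum_i(Z_i-\bar Z)^2\le\sum_i(Z_i-\tilde\mu)^2
   \le\sum_i(\tilde Z_i-\tilde\mu)^2+A . \]
It follows that $I$ contains $\bar Z\pm\rho$. The procedure is therefore valid.

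Now suppose that $\theta$ exists as in the theorem. Let $\theta^+$ be $\theta$
rounded up to a power of $2$, so that $\theta^+\le\min\{2\theta,2^a\}$. Count the
steps requested from cells whose level at the time equals their value of
$\theta^+$. Each complete run is stationary given the past, so the count has mean
at most $n\pi(\theta^+)\le4N$. No level can fall below $\theta^+$ unless the count
reaches $40N$. So with probability at least $9/10$, every run has weights at least
$\theta$.

Let $E_i$ be the event that run $i$ has weights at least $\theta$. It is determined
by the past. Since $V(\cdot\,;G)$ is nonincreasing in the weights, (\ref{varV})
gives
\[ \bE\sum_i(Z_i-\bar g)^21_{E_i}\le2nV(\theta;g-\bar g)\le2n^2\eps^2/\ell . \]
By Markov's inequality and the previous paragraph, with probability at least $4/5$
\[ \sum_i(\tilde Z_i-\tilde\mu)^2\le\sum_i(Z_i-\bar g)^2+A
   \le20n^2\eps^2/\ell+A . \]
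On this event our choice of $\lambda$ gives $\tilde\rho\le C(\eps+(\ell+A)/n)$.
\done

\end{document}
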